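\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bi}[1]{\overset{\leftrightarrow}{#1}}
\newcommand{\Z}{\mathbb{Z}}

\title{Colouring Digraphs without Odd Near-Bicycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dichromatic number} of a digraph is the least number of acyclic sets into which its vertices can be partitioned.
Garlet Millani, Steiner and Wiederrecht proved that non-even digraphs have dichromatic number at most $2$.
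Equivalently, dichromatic number $3$ forces a bidirected odd cycle as a butterfly minor, and they asked whether it even forces a subdivision of one.
We show that it forces a subdivision of a bidirected odd cycle in which \emph{at most one} vertex has been split into an edge.
More generally, for every $k\geq 2$, dichromatic number greater than $k$ forces such a subdivision of a bidirected cycle of length $1$ modulo $k$, and this threshold is best possible.
The proof is elementary and avoids the structure theory of Pfaffian graphs.
We also show that dichromatic number $5$ forces a subdivision of the bidirected triangle, with no split vertex, and that for every prime $p$, a digraph with a $\Z_p$-weighting without zero-sum directed cycles is $(p+1)$-choosable.
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and loopless.
They may contain antiparallel edges, but parallel edges occur only in Section~\ref{sec:zero}.
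An edge with tail $u$ and head $v$ is written $(u,v)$.
Paths and cycles in digraphs are always directed, and a path may consist of a single vertex.
If $P$ is a path or a cycle, then $P[u,v]$ denotes its subpath from $u$ to $v$.

A vertex-colouring of a digraph $D$ is \emph{proper} if no cycle is monochromatic.
The \emph{dichromatic number} $\dic(D)$, introduced by Neumann-Lara \cite{NL}, is the least number of colours in a proper colouring.
Given a list $L(v)$ of colours for every vertex $v$, an \emph{$L$-colouring} assigns to each $v$ a colour from $L(v)$.
Following \cite{BHL}, we call $D$ \emph{$k$-choosable} if it has a proper $L$-colouring whenever all lists have size at least $k$.

An undirected graph needs three colours precisely when it contains an odd cycle.
For digraphs, the role of the cycles is played by the following objects.
Let $\bi{G}$ be the digraph arising from a graph $G$ when each edge is replaced by two antiparallel edges.
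For $\ell\geq 3$, the digraph $\bi{C}_\ell$ is the \emph{bicycle} of \emph{order} $\ell$, and it is \emph{odd} if $\ell$ is.
A \emph{subdivision} of a digraph replaces its edges by internally disjoint paths.
A \emph{butterfly minor} is obtained from a subdigraph by repeatedly contracting an edge which is the only edge leaving its tail or the only edge entering its head.
Finally, a digraph is \emph{non-even} if its edges can be weighted with $0$ and $1$ so that every cycle has odd weight, and \emph{even} otherwise.

\begin{theorem}[Seymour and Thomassen \cite{ST}]
The even digraphs are exactly those with an odd bicycle as a butterfly minor.
\end{theorem}

Our starting point is the main result of \cite{MSW}.

\begin{theorem}[Garlet Millani, Steiner and Wiederrecht \cite{MSW}]\label{thm:MSW}
Every non-even digraph has dichromatic number at most $2$.
\end{theorem}

Its proof uses a bound on the number of edges which comes from the structure theory of Pfaffian bipartite graphs due to Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{McC04}.
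The authors of \cite{MSW} asked whether butterfly minors can be replaced by subdivisions.

\begin{question}[\cite{MSW}]\label{q:main}
Does every digraph of dichromatic number at least $3$ contain a subdivision of an odd bicycle?
\end{question}

The two notions differ as follows.
To \emph{split} a vertex $v$ means to replace it by an edge $(v^-,v^+)$, where $v^-$ takes over the incoming and $v^+$ the outgoing edges of $v$.
Theorem~\ref{thm:MSW} provides a subdivision of an odd bicycle in which any number of vertices may have been split, while Question~\ref{q:main} allows none.

Subdivisions in digraphs of given dichromatic number were studied by Aboulker et al.\ \cite{ACHLMT} and by Gishboliner, Steiner and Szab\'o \cite{GSS}, and complete butterfly minors by M\'esz\'aros and Steiner \cite{MS}.
Closest to Question~\ref{q:main} is the result from \cite{GSS} that $\dic(D)\geq 3$ forces a subdivision of $\bi{C}_3$ with one edge removed.
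Together with the method of \cite{ACHLMT} for adding an edge, it shows that $\dic(D)\geq 9$ forces a subdivision of $\bi{C}_3$.
We are not aware of a smaller threshold in the literature for a subdivision of any odd bicycle.

Our main result keeps the optimal threshold $3$ and reduces the number of split vertices to at most one.

\begin{definition}
A \emph{near-bicycle} of \emph{order} $\ell\geq 3$ is a subdivision of $\bi{C}_\ell$, or a subdivision of the digraph obtained from $\bi{C}_\ell$ by splitting a single vertex.
It is \emph{odd} if $\ell$ is odd.
We write $\Lambda(D)$ for the set of orders of the near-bicycles contained in $D$ as subdigraphs.
\end{definition}

\begin{theorem}\label{thm:main}
Let $D$ be a digraph which contains no odd near-bicycle. Then $\dic(D)\leq 2$.
\end{theorem}

Odd near-bicycles are even, so this contains Theorem~\ref{thm:MSW}.
It applies to a strictly larger class.
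Indeed, if we split all vertices of an arbitrary digraph, then no vertex has both in-degree and out-degree at least $2$, and so there is no near-bicycle.
Hence the digraphs covered by Theorem~\ref{thm:main} exclude no butterfly minor at all.

Theorem~\ref{thm:main} is the case $k=2$ of the first, and the case $s=0$ of the second, of the following statements.

\begin{theorem}\label{thm:general}
Let $D$ be a digraph, and let $k\geq 2$ and $s\geq 0$ be integers.
\begin{enumerate}
\item If no element of $\Lambda(D)$ is congruent to $1$ modulo $k$, then $\dic(D)\leq k$.
\item If $\Lambda(D)$ has at most $s$ odd elements, then $\dic(D)\leq 2s+2$.
\item If $|\Lambda(D)|\leq s$, then $D$ is $(s+2)$-choosable.
\end{enumerate}
\end{theorem}

Since $\dic(\bi{K}_n)=n$ and $\Lambda(\bi{K}_n)=\{3,\dots,n\}$, all three bounds are best possible for all $k$ and $s$.
Parts i) and ii) are directed counterparts of theorems of Tuza \cite{Tuza} and Gy\'arf\'as \cite{Gya} on cycle lengths in graphs.
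A different directed version of Tuza's theorem, concerning the lengths of single cycles, was proved by Chen, Ma and Zang \cite{CMZ}.

As in \cite{MSW}, there is a translation to matching theory.
Let $G$ be a bipartite graph with a perfect matching $M$.
The \emph{$M$-direction} $\mathcal{D}(G,M)$ is obtained by orienting all edges from one side of $G$ to the other and contracting $M$, and $\chi(G,M)$ denotes its dichromatic number.
A subgraph $G'$ is \emph{conformal} if both $G'$ and $G-V(G')$ have perfect matchings.
A \emph{matching minor} of $G$ arises from a conformal subgraph by \emph{bicontractions}, each of which contracts both edges at a vertex of degree two and removes parallel edges.
In these terms, Theorem~\ref{thm:MSW} says that $\chi(G,M)\geq 3$ forces $K_{3,3}$ as a matching minor.
The \emph{M\"obius ladder with $t$ rungs} consists of an undirected cycle of length $2t$ and the $t$ edges joining opposite vertices.
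For $t=3$ this is $K_{3,3}$, and we obtain the exact threshold for all bipartite M\"obius ladders.

\begin{corollary}\label{cor:ladder}
Let $t\geq 3$ be odd, and let $G$ be a bipartite graph with a perfect matching $M$.
If $\chi(G,M)\geq t$, then the M\"obius ladder with $t$ rungs is a matching minor of $G$.
The bound $t$ cannot be lowered.
\end{corollary}

We have not been able to remove the last split vertex from Theorem~\ref{thm:main}, so Question~\ref{q:main} remains open.
In Section~\ref{sec:triangle} we remove it at the price of two more colours, which lowers the threshold $9$ mentioned above to $5$.

\begin{theorem}\label{thm:triangle}
Every digraph $D$ with $\dic(D)\geq 5$ contains a subdivision of $\bi{C}_3$.
\end{theorem}

This is within one of the optimum, because $\bi{C}_5$ has dichromatic number $3$ and contains no subdivision of $\bi{C}_3$.

In Section~\ref{sec:zero} we return to the definition of non-even digraphs by weights and replace $2$ by an arbitrary prime.

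\begin{theorem}\label{thm:zero}
Let $p$ be a prime, and let $D$ be a digraph with a weighting $w\colon E(D)\to\Z_p$ under which no cycle has total weight $0$.
Then $D$ is $(p+1)$-choosable.
\end{theorem}

For $p=2$ this is the list colouring theorem of \cite{MSW}, where the value $3$ is shown to be optimal.
For every $p$ the bound is within one of the optimum: order the vertices of $\bi{K}_p$, and give weight $1$ to the increasing and $0$ to the decreasing edges.
Zero-sum cycles in complete digraphs were first studied by Alon and Krivelevich \cite{AK}, and Campbell, Gollin, Hendrey and Steiner \cite{CGHS} proved that every $\Z_p$-weighting of $\bi{K}_{p+1}$ has one.
Related results for weighted undirected graphs are due to Diwan \cite{Diw}.

\section{Colourings of Digraphs with Forbidden Near-Bicycles}\label{sec:main}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:general} and Corollary~\ref{cor:ladder}.
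The idea is to destroy a monochromatic cycle by recolouring one of its vertices while freezing the others.
This may create a new monochromatic cycle, which is treated in the same way.
We obtain a growing chain of cycles, and a near-bicycle appears when the chain runs into itself.

Recolouring along such a chain is the method by which D\'efossez \cite{Def} proved a conjecture of Sterboul, extending a theorem of Fournier and Las Vergnas \cite{FLV}.
He showed that a hypergraph which is not $2$-colourable has an odd cycle of hyperedges in which non-consecutive hyperedges are disjoint and all consecutive pairs, with at most one exception, share exactly one vertex.
For the cycles of a digraph, this conclusion is too weak even for Theorem~\ref{thm:MSW}.
To see this, take the digraph on $\{0,1,2,3\}$ with the edges $(i,i+1)$ and $(i,i+2)$ modulo $4$.
Its cycles $013$, $02$ and $231$ form such a configuration.
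Nevertheless it is non-even, since each cycle has exactly one edge from a larger to a smaller vertex.

The additional ingredient here is that we delete one edge at a time and always recolour its head.
The digraph we work in then stays properly coloured, and the acyclicity of its colour classes lets us turn the exceptional intersection into a single path.

\begin{definition}
A finite sequence $(c_1,\dots,c_m)$ of colours is \emph{safe} for $D$ if $c_i\neq c_j$ whenever $j-i=1$ or $j-i+1\in\Lambda(D)$.
Given a list assignment $L$, a \emph{strategy} for $(D,L)$ is a set $\Sigma$ of safe sequences, including the empty sequence, such that for every $(c_1,\dots,c_m)\in\Sigma$ and every $v\in V(D)$ there is a colour $c_{m+1}\in L(v)$ with $(c_1,\dots,c_{m+1})\in\Sigma$.
\end{definition}

\begin{lemma}\label{lem:key}
If there is a strategy for $(D,L)$, then $D$ has a proper $L$-colouring.
\end{lemma}

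\begin{proof}
Let $\Sigma$ be a strategy, and suppose that $D$ has no proper $L$-colouring.

Consider an integer $m\geq 0$, a sequence $(c_1,\dots,c_{m+1})\in\Sigma$, a subdigraph $H$ of $D$, vertices $x_0,\dots,x_m$ of $H$, and paths $B_1,\dots,B_m$ in $H$.
Call a proper $L$-colouring of $H$ or of $H-x_m$ \emph{admissible} if for each $i$ all vertices of $B_i$ have colour $c_i$, and if $x_m$, when present, has colour $c_{m+1}$.
We say that these data form a \emph{trap of length $m$} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item The paths $B_1,\dots,B_m$ are pairwise disjoint and avoid $x_m$.
For $1\leq i\leq m$, the path $B_i$ ends in $x_{i-1}$, and $D$ contains both the edge $(x_{i-1},x_i)$ and the edge from $x_i$ to the first vertex of $B_i$.
\item We have $c_{m+1}\in L(x_m)$, and $H-x_m$ has an admissible colouring.
\item The digraph $H$ has no admissible colouring.
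\end{enumerate}
A trap of length $0$ exists.
Indeed, let $H$ be a minimal induced subdigraph without a proper $L$-colouring, let $x_0$ be any of its vertices, and choose $c_1\in L(x_0)$ with $(c_1)\in\Sigma$.
By (T1), every trap has length less than $|V(D)|$.
We choose a trap of maximum length $m$ and, subject to this, with $|E(H)|$ minimum.

Some edge $e=(x_m,y)$ of $H$ leaves $x_m$, as otherwise the colouring from (T2) would extend to an admissible colouring of $H$.
Conditions (T1) and (T2) remain true for $H-e$.
By the minimality of $|E(H)|$, the digraph $H-e$ therefore has an admissible colouring $\varphi$.
By (T3), some cycle $Z$ of $H$ is monochromatic under $\varphi$.
This cycle contains $e$ and has colour $c_{m+1}$.

\medskip
\emph{Case 1}: The cycle $Z$ is disjoint from $B_1,\dots,B_m$.

Put $x_{m+1}:=y$ and $B_{m+1}:=Z-y$, which is a path in $H-e$ ending in $x_m$.
Choose $c_{m+2}\in L(y)$ with $(c_1,\dots,c_{m+2})\in\Sigma$.
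We claim that, with $H-e$ in place of $H$, this is a trap of length $m+1$.
Condition (T1) holds by construction, and the restriction of $\varphi$ to $H-e-y$ shows (T2).
Suppose that $H-e$ had a colouring which is admissible for the new data.
It would give the ends of $e$ the colours $c_{m+1}$ and $c_{m+2}$, which differ because the sequence is safe.
It would thus be a proper colouring of $H$, admissible for the original trap, and no such colouring exists.
So (T3) holds as well, contradicting the maximality of $m$.

\medskip
\emph{Case 2}: The cycle $Z$ meets one of $B_1,\dots,B_m$.

Let $i$ be the largest index such that $Z$ meets $B_i$.
Then $c_i=c_{m+1}$, and in particular $i\leq m-1$.
Let $a$ be the first and $b$ the last vertex of the path $P:=Z-x_m$ on $B_i$.
The digraph $P\cup B_i$ is a subdigraph of $H-e$ which is monochromatic under $\varphi$, and so it is acyclic.
As it contains $P[a,b]$, either $a=b$ or $a$ precedes $b$ on $B_i$.
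Replacing $P[a,b]$ by $B_i[a,b]$ thus turns $Z$ into a cycle $Z'$ through $x_m$ which meets $B_i$ exactly in $B_i[a,b]$ and avoids $B_{i+1},\dots,B_m$.

For $i\leq j\leq m$, let $Z_j$ be the cycle formed by $B_j$, the vertex $x_j$ and the two edges from (T1).
Recall that $x_j\in V(B_{j+1})$ for $j<m$.
The only non-empty intersections of two of the cycles $Z_i,\dots,Z_m,Z'$ are therefore
\[
Z_j\cap Z_{j+1}=\{x_j\}\quad(i\leq j<m),\qquad Z_m\cap Z'=\{x_m\},\qquad Z'\cap Z_i=B_i[a,b],
\]
and these are pairwise disjoint.
So the union of these $m-i+2\geq 3$ cycles is a near-bicycle of order $m-i+2$.
Its unsplit branch vertices are $x_i,\dots,x_m$, and the remaining vertex of the bicycle is represented by the path $B_i[a,b]$.
Hence $(m+1)-i+1\in\Lambda(D)$.
Since $c_i=c_{m+1}$, the sequence $(c_1,\dots,c_{m+1})$ is not safe, a contradiction.
\end{proof}

It remains to choose suitable strategies.

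\begin{proof}[Proof (of Theorems~\ref{thm:main} and~\ref{thm:general})]
For i), let every list be $\Z_k$, and let $\Sigma$ consist of the sequences with $c_i\equiv i \pmod k$ for all $i$.
Consecutive terms differ because $k\geq 2$.
If $c_i=c_j$, then $j-i+1\equiv 1\pmod k$, so $j-i+1\notin\Lambda(D)$.
Thus $\Sigma$ is a strategy.

For ii), let every list be the union of two fixed disjoint sets $P_0$ and $P_1$ of $s+1$ colours each.
Let $\Sigma$ consist of the safe sequences with $c_i\in P_{i\bmod 2}$ for all $i$.
A new term $c_j$ can only be in conflict with terms $c_i$ for which $j-i$ is even and $j-i+1\in\Lambda(D)$.
There are at most $s$ of these, so a suitable $c_j\in P_{j\bmod 2}$ exists.

For iii), let all lists have size at least $s+2$, and let $\Sigma$ consist of all safe sequences.
A new term has to avoid at most $s+1$ earlier ones, so it can be taken from any given list.

In each case Lemma~\ref{lem:key} yields the colouring.
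Theorem~\ref{thm:main} is i) with $k=2$.
\end{proof}

This gives a self-contained proof of Theorem~\ref{thm:MSW}.
A near-bicycle of order $\ell$ contains $\ell$ cycles corresponding to the edges of $C_\ell$, and two further cycles corresponding to its two cyclic orientations.
Together these $\ell+2$ cycles cover each edge two or four times.
If $\ell$ is odd, they cannot all have odd weight.

For Corollary~\ref{cor:ladder} we need one known fact.
A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching.
For a bipartite graph with a perfect matching $M$, this means that its $M$-direction is strongly connected.

\begin{lemma}[McCuaig \cite{McC00}]\label{lem:mccuaig}
Let $G$ and $G'$ be bipartite matching covered graphs with perfect matchings $M$ and $M'$.
If $\mathcal{D}(G',M')$ is a butterfly minor of $\mathcal{D}(G,M)$, then $G'$ is a matching minor of $G$.
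\end{lemma}

\begin{proof}[Proof (of Corollary~\ref{cor:ladder})]
By Theorem~\ref{thm:general} i) with $k=t-1$, the digraph $\mathcal{D}(G,M)$ contains a near-bicycle $N$ of order $\ell\equiv 1\pmod{t-1}$.
Then $\ell$ is odd and $\ell\geq t$.
As $N$ is strongly connected, it corresponds to a conformal matching covered subgraph of $G$.
Moreover, $N$ has $\bi{C}_\ell$ as a butterfly minor, and $\bi{C}_\ell$ is the $M'$-direction of the M\"obius ladder with $\ell$ rungs, where $M'$ is the set of rungs.
By Lemma~\ref{lem:mccuaig}, this ladder is a matching minor of $G$.
Deleting two consecutive rungs and performing two bicontractions lowers the number of rungs by two, so we can reach the ladder with $t$ rungs.

Finally, $\chi(K_{t-1,t-1},M)=t-1$ for every perfect matching $M$, and this graph has fewer vertices than the ladder.
\end{proof}

\section{Subdivisions of the Bidirected Triangle}\label{sec:triangle}

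We now turn to Theorem~\ref{thm:triangle}.
As in \cite{ACHLMT}, we find a subdivision of $\bi{C}_3$ minus an edge inside a layer of a breadth-first search, and route the missing path outside of the layer.
The argument in \cite{ACHLMT} uses two searches, one for each end of the missing path, and each of them doubles the number of colours.
We save one search by proving a rooted form of the result of \cite{GSS} on $\bi{C}_3$ minus an edge.

\begin{definition}
Let $h$ be a vertex of a digraph $H$.
An \emph{$h$-fork} consists of two subdigraphs $S$ and $T$ of $H$.
Here $S$ is a subdivision of the digraph with the vertices $x,y,z$ and the edges $(x,z)$, $(z,x)$, $(y,z)$, $(z,y)$, $(y,x)$, and $T$ is a path from $x$ to $h$ which meets $S$ only in $x$.
We allow $x=h$.
\end{definition}

We use Menger's Theorem in the following form, as well as with all directions reversed.
If $U$ is a set of two vertices and $s\notin U$, then either there are two paths from $s$ to $U$ which share only $s$, or some vertex other than $s$ lies on all paths from $s$ to $U$.

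\begin{lemma}\label{lem:fork}
Let $H$ be a strongly connected digraph with $\dic(H)\geq 3$. Then $H$ contains an $h$-fork for every $h\in V(H)$.
\end{lemma}

\begin{proof}
Let $(H,h)$ be a counterexample with $|V(H)|$ minimum.
Let $H'$ be a minimal induced subdigraph with $\dic(H')\geq 3$, and note that $H'$ is strongly connected.
If a shortest path from $V(H')$ to $h$ starts in $h'$, then this path extends every $h'$-fork in $H'$ to an $h$-fork in $H$.
Hence $H'=H$.
For each vertex $v$, a proper $2$-colouring of $H-v$ therefore exists, and both of its extensions to $v$ fail.
This gives two cycles which share only $v$. In particular,
\begin{equation}\label{eq:avoid}
\text{for all distinct vertices $v$ and $v'$, some cycle contains $v$ but not $v'$.}
\end{equation}

Call $(R,s)$ a \emph{region} if $s$ is a vertex, $R$ is a non-empty subset of $V(H)\setminus\{s,h\}$, and every edge leaving $R$ has head $s$.
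For instance, $(V(H)\setminus\{h\},h)$ is a region.
Fix a region $(R,s)$ with $|R|$ minimum.
Every path from $R$ to $s$ lies in $R\cup\{s\}$, and every path from $s$ to $h$ avoids $R$.

\medskip
\emph{Case 1}: There are a path $P$ from $s$ to $R$ and a path $T$ from $s$ to $h$ which share only $s$.

We may assume that the last vertex $z$ of $P$ is its only vertex in $R$.
By \eqref{eq:avoid}, some cycle $Z$ contains $z$ but not $s$, and so $V(Z)\subseteq R$.
Let $z'$ be the successor of $z$ on $Z$.

Suppose that a vertex $u\neq s$ lies on all paths from $\{z,z'\}$ to $s$.
Then $u\in R$.
Let $R'$ be the set of vertices reachable from $\{z,z'\}\setminus\{u\}$ in $H-u$.
It is non-empty and does not contain $s$, so $R'\subseteq R\setminus\{u\}$.
Thus $(R',u)$ is a smaller region, which is impossible.

By Menger's Theorem there are paths from $z$ and from $z'$ to $s$ which share only $s$.
Prefixing the second with the edge $(z,z')$, we obtain two internally disjoint paths $Q_1$ and $Q_2$ from $z$ to $s$ within $R\cup\{s\}$, one of which contains $z'$.
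Let $y$ be the last vertex of the path $Z-z$ which lies on $Q_1\cup Q_2$.
Then $y\notin\{z,s\}$, and by symmetry we may assume that $y$ is an internal vertex of $Q_2$.
The five paths
\[
P,\qquad Q_1,\qquad Z[y,z],\qquad Q_2[z,y],\qquad Q_2[y,s]
\]
form a subdivision $S$ as in the definition of a fork, with $x=s$.
Since $T$ avoids both $R$ and $P-s$, the pair $(S,T)$ is an $h$-fork, a contradiction.

\medskip
\emph{Case 2}: There are no such paths.

Then $s\neq h$, since otherwise $T$ could be a single vertex.
Identify $R$ into one vertex $\rho$ and apply Menger's Theorem to $s$ and $\{\rho,h\}$.
The separating vertex is not $\rho$, as the paths from $s$ to $h$ avoid $R$.
So there is a vertex $u\notin R\cup\{s\}$ such that
\begin{equation}\label{eq:cut}
\text{every path in $H$ from $s$ to $R\cup\{h\}$ contains $u$.}
\end{equation}
Let $N$ be the set of vertices outside of $R$ with an out-neighbour in $R$.
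By \eqref{eq:cut}, we have $s\notin N$, and every path in $H-R$ from $s$ to $N\cup\{h\}$ contains $u$.
Obtain $H^*$ from $H-R$ by adding those edges $(a,s)$ with $a\in N$ which are not yet present, and call them \emph{new}.
Then $H^*$ is strongly connected.

Suppose that $H^*$ has a proper $2$-colouring, and combine it with a proper $2$-colouring of $H[R]$.
A cycle of $H$ which meets both $R$ and its complement passes through $R$ exactly once, from some $a\in N$ to $s$.
Replacing this passage by $(a,s)$ gives a cycle of $H^*$, so the original cycle is not monochromatic.
Thus $H$ would be properly $2$-coloured.
It follows that $\dic(H^*)\geq 3$, and by minimality $H^*$ contains an $h$-fork $(S,T)$, say with branch vertices $x,y,z$.

If $S\cup T$ uses at most one new edge, then we replace this edge by a path through $R$ and obtain an $h$-fork in $H$.
So it uses two, and both have head $s$.
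The only vertices of in-degree two in $S\cup T$ are $x$ and $z$.
Let $Z_x$ and $Z_y$ be the cycles of $S$ corresponding to the antiparallel pairs between $z$ and $x$ and between $z$ and $y$.
If $s=z$, then deleting the new edges from $Z_x$ and $Z_y$ leaves two paths in $H-R$ from $s$ to $N$.
If $s=x$, then deleting the new edge from $Z_x$ leaves a path in $H-R$ from $s$ to $N$, and $T$ is a path in $H-R$ from $s$ to $h$.
In both cases the two paths share only $s$, although both must contain $u$.
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:triangle})]
We may assume that $D$ is strongly connected.
Fix a vertex $r$, and let $V_i$ be the set of vertices at distance $i$ from $r$.
Suppose that every $D[V_i]$ is $2$-colourable.
Use one pair of colours for even $i$ and another pair for odd $i$.
Along an edge, the distance from $r$ grows by at most one, so along a monochromatic edge it does not grow.
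A monochromatic cycle would thus lie within one $V_i$, and we get $\dic(D)\leq 4$.

Hence, for some $i\geq 1$, the digraph $D[V_i]$ has a strong component $H$ with $\dic(H)\geq 3$.
Let $Q$ be a shortest path from $V(H)$ to $r$, and let $h$ be its first vertex.
By Lemma~\ref{lem:fork}, there is an $h$-fork $(S,T)$ in $H$, say with branch vertices $x,y,z$.
Note that $y\neq h$.
A shortest path from $r$ to $y$ meets $V_i$ only in $y$.
Appending it to $Q$ gives a walk, and hence a path $W$, from $h$ to $y$ with no internal vertex in $H$.
Now $T\cup W$ is a path from $x$ to $y$ which meets $S$ only in its ends, and so $S\cup T\cup W$ is a subdivision of $\bi{C}_3$.
\end{proof}

\section{List Colourings of Digraphs without Zero-Sum Cycles}\label{sec:zero}

In this section we allow parallel edges, and we write $w(P)$ for the total weight of a path or cycle $P$.
We prove Theorem~\ref{thm:zero} by colouring greedily from a root $h$.
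Each time a vertex loses a colour from its list, it gains a path from $h$ of a new weight, which we record as an edge.

That a new weight can always be gained rests on the fact that no non-empty proper subset of $\Z_p$ is invariant under a non-zero translation.
This fact is applied to the weight of a cycle in a similar way in \cite[Lemma~2.1]{CGHS}.
The first case below is a weighted form of the $1$-sum reduction in \cite{MSW}.

\begin{lemma}\label{lem:zero}
Let $p$, $D$ and $w$ be as in Theorem~\ref{thm:zero}, and let $h$ be a vertex which is reachable from every vertex.
For $v\neq h$, let $A(v)\subseteq\Z_p$ be the set of weights of the edges from $h$ to $v$.
If $L(h)$ is non-empty and $|L(v)|\geq p+1-|A(v)|$ for all $v\neq h$, then $D$ has a proper $L$-colouring.
\end{lemma}

\begin{proof}
We use induction on $|V(D)|$, and may assume that $|V(D)|\geq 2$ and $|L(h)|=1$.
For $v\neq h$, a fixed path from $v$ to $h$ forms a cycle with each edge from $h$ to $v$.
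Hence $A(v)\neq\Z_p$, and so $|L(v)|\geq 2$.

\medskip
\emph{Case 1}: For some $u\neq h$, the set $R$ of vertices of $D-u$ which cannot reach $h$ in $D-u$ is non-empty.

Every edge leaving $R$ has head $u$.
For each $v\in R$ fix a path $P_v$ from $v$ to $u$, which lies in $R\cup\{u\}$.
Also fix a path $Q$ from $u$ to $h$, which avoids $R$.
We define two smaller weighted digraphs.
\begin{itemize}[itemsep=0pt]
\item Obtain $D_1$ from $D-R$ by adding, for each edge $e=(a,v)$ with $a\notin R\cup\{u\}$ and $v\in R$, an edge $(a,u)$ of weight $w(e)+w(P_v)$.
\item Obtain $D_2$ from $D[R\cup\{u\}]$ by adding, for each edge $e=(h,v)$ with $v\in R$, an edge $(u,v)$ of weight $w(Q)+w(e)$.
\end{itemize}
The edges added to $D_1$ have a common head, and those added to $D_2$ have a common tail.
A cycle of $D_1$ or $D_2$ thus uses at most one added edge, and so it yields a cycle of $D$ of the same weight.
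Hence neither digraph has a cycle of weight $0$.

In $D_1$ every vertex reaches $h$, and no set $A(v)$ has become smaller.
By induction, $D_1$ has a proper $L$-colouring $\varphi_1$.
In $D_2$ every vertex reaches $u$, and the edges from $u$ to a vertex $v\in R$ have at least $|A(v)|$ different weights.
By induction, with the root $u$ and its list replaced by $\{\varphi_1(u)\}$, the digraph $D_2$ has a proper $L$-colouring $\varphi_2$ which agrees with $\varphi_1$ on $u$.

Colour $D$ by $\varphi_1\cup\varphi_2$.
No cycle within $D-R$ or within $D[R\cup\{u\}]$ is monochromatic.
Any other cycle passes through $R$ exactly once, from a vertex $a\notin R\cup\{u\}$ to $u$.
Replacing this passage by an added edge $(a,u)$ gives a cycle of $D_1$, so such a cycle is not monochromatic either.

\medskip
\emph{Case 2}: For every $u\neq h$, all vertices of $D-u$ can reach $h$ in $D-u$.

If no edge leaves $h$, then $D$ is not strongly connected and all lists other than $L(h)$ have size at least $p+1$.
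We then apply induction to each strong component, with an arbitrary root.
So assume that the set $X:=\{v\neq h : A(v)\neq\emptyset\}$ is non-empty.

Call an edge $e=(v,y)$ of $D-h$ \emph{idle} if $A(v)+w(e)\subseteq A(y)$.
Suppose that every vertex of $X$ is the tail of an idle edge.
The heads of these edges lie in $X$ as well, so there is a cycle $Z$ of idle edges in $D[X]$.
For a vertex $v$ of $Z$ we get $A(v)+w(Z)\subseteq A(v)$.
As $w(Z)\neq 0$ and $p$ is prime, this forces $A(v)=\Z_p$, a contradiction.

Hence some $x\in X$ is not the tail of an idle edge.
Choose a colour $\gamma\in L(x)\setminus L(h)$.
Obtain $D'$ from $D-x$ by adding, for each edge $e=(x,y)$ with $y\neq h$ and each $\alpha\in A(x)$, an edge $(h,y)$ of weight $\alpha+w(e)$.
Remove $\gamma$ from the lists of all these vertices $y$.
Each of the corresponding sets $A(y)$ has grown strictly, so the condition on the lists still holds.
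A cycle of $D'$ uses at most one added edge, and thus yields a cycle of $D$ of the same weight.
By the assumption of Case~2, every vertex of $D'$ reaches $h$.
By induction, $D'$ has a proper colouring from the reduced lists.
Giving $x$ the colour $\gamma$, which none of its out-neighbours has, completes a proper $L$-colouring of $D$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:zero})]
Apply Lemma~\ref{lem:zero} to each strong component of $D$, with an arbitrary root.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:triangle} approach Question~\ref{q:main} from two sides.
A counterexample would have dichromatic number $3$ or $4$, and it would contain a subdivision of an odd bicycle with exactly one split vertex.

This last split vertex cannot be removed by rerouting alone, even in strongly $2$-connected digraphs.
Consider the digraph on $\Z_5$ with the edges $(i,i+1)$ and $(i,i+2)$.
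It is strongly $2$-connected, and its cycles $013$, $124$ and $023$ form a near-bicycle of order $3$.
However, it contains no subdivision of a bicycle, since in the absence of antiparallel edges such a subdivision has at least six vertices.
A positive answer to Question~\ref{q:main} would therefore have to make further use of the dichromatic number.
In view of Theorem~\ref{thm:general}, one may ask the same for any number of colours.

\begin{question}
Let $k\geq 2$. Does every digraph $D$ with $\dic(D)>k$ contain a subdivision of a bicycle whose order is congruent to $1$ modulo $k$?
\end{question}

The proof of Lemma~\ref{lem:key} can be read as a recursive recolouring procedure, but we have no polynomial bound on its running time.
Non-even digraphs can be $2$-coloured in polynomial time \cite{MSW}, and it would be interesting to extend this to digraphs without odd near-bicycles.

Finally, we expect that one colour can be saved in Theorem~\ref{thm:zero} when all lists are equal.

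\begin{conjecture}
Let $p$ be a prime. If $D$ has a $\Z_p$-weighting under which no cycle has weight $0$, then $\dic(D)\leq p$.
\end{conjecture}

The case $p=2$ is Theorem~\ref{thm:MSW}.
By Lemma~\ref{lem:zero}, the conjecture also holds for every strongly connected digraph in which some vertex has an edge to all others.
This includes the result of \cite{CGHS} on $\bi{K}_{p+1}$.

\end{document}
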